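# Plane curves on threefolds of $\mathbb P^5$: a short proof of a theorem of Mezzetti and Portelli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mezzetti and Portelli proved that a smooth threefold of $\mathbb P^5$ covered by at least $\infty^3$ integral plane curves other than lines lies on a quadric, or is a Bordiga or a Palatini scroll. We prove this without using any classification of surfaces in $\mathbb P^4$ or of threefolds. If the threefold lies on no quadric, then:

1. a $3\times 3$ matrix of linear forms shows that its hyperplane section has geometric genus zero;
2. a comparison of Euler characteristics shows that its degree is at most $7$.

The resolution of its ideal then follows from Castelnuovo–Mumford regularity.

## Introduction

In 1921 Corrado Segre [cS] determined the surfaces, not lying in a $\mathbb P^3$, which carry $\infty^2$ irreducible plane curves: they are the Veronese surface and its projections. The corresponding question for smooth threefolds of $\mathbb P^5$ was answered by Mezzetti and Portelli ([MP1], Theorems 1.4 and 1.6). If such a threefold $X$ is non-degenerate and is covered by at least $\infty^3$ integral plane curves of degree $\delta\geqslant2$, then either

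1. $X$ lies on a quadric, and every threefold on a quadric occurs; or
2. $\delta\leqslant3$ and $X$ is a Bordiga or a Palatini scroll. Both scrolls contain $\infty^3$ conics and $\infty^3$ smooth plane cubics.

In [MP1], case 1 rests on Ranestad's classification of the surfaces of $\mathbb P^4$ fibred by plane curves. A configuration left out there was later treated by Sierra ([jS], §4). For case 2, the self-intersection of the curves on a hyperplane section is estimated separately for conics and for smooth, nodal and cuspidal cubics. The Miyaoka–Mori criterion and an inequality of Sommese [aS] then show that $X$ is of log-special type. The classification of these threefolds ([gO], [BOSS]) leaves five further candidates, which are discarded one at a time, using among other things results of Mukai and Iskovskikh. We know of no other proof of case 2.

Our argument treats all the curves at once and produces no further candidates. Its starting point is the focal matrix of the family of planes spanned by the curves. The method of foci goes back to C. Segre, and Mezzetti [eM] used it to obtain $\delta\leqslant3$. We observe that the same matrix forces $p_g(S)=0$ for a hyperplane section $S$. The degree $d$ and the sectional genus $\pi$ then satisfy
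$$(d-1)(d-3)\leqslant(14-d)\,\pi ,$$
and the Hodge index theorem leaves only $\pi=d-3\leqslant4$.

This consequence of $p_g(S)=0$ could also be extracted from [aS], [gO] and [BOSS]; what we contribute is the direct proof. The Chern class relations in it are the usual ones (see [gO], [DP]), and comparing Euler characteristics through the Lefschetz theorem is a familiar device of adjunction theory. Lemma 1.2 is essentially the three-dimensional case of the main theorem of [jS], where the theorems of Barth and Zak are used for the same purpose. The families of curves on the two scrolls were found in [eM], §3, and our description of the cubics on the Palatini scroll follows Han [fH].

Section 1 fixes the terminology, settles case 1 and states the classification theorem. Sections 2 and 3 contain the two main steps, and Section 4 identifies the threefolds. Section 5, which is needed only for the converse, constructs the conics and the cubics.

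## 1.- Generalities and threefolds lying on a quadric.

We work over $\mathbb C$. Throughout, $X\subset\mathbb P^5$ is a smooth, irreducible, non-degenerate threefold of degree $d$, with hyperplane class $H$ and canonical class $K$. We write $S$ for a general hyperplane section, $\Gamma$ for a general curve section and $\pi$ for the genus of $\Gamma$. We put $M=K+2H$.

Apart from textbook material, we use only the following result.

**Theorem 1.1.** (Barth [wB], Zak [fZ]) *One has $H^1(\mathcal O_X)=0$, and every section of $\mathcal O_X(1)$ is the restriction of a linear form.*

A *covering family* is an irreducible, locally closed subvariety $\mathcal F$ of the Hilbert scheme of $X$, of dimension at least $3$, whose members are integral plane curves of degree $\delta\geqslant2$ with union dense in $X$. The closure of the union of their planes is an irreducible variety $V\supseteq X$. We may replace $\mathcal F$ by a dense open subset without changing $V$.

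Following [MP1], a threefold carrying a covering family is *not of isolated type* if $V\neq\mathbb P^5$ for some such family, and *of isolated type* otherwise.

**Lemma 1.2.** *If $X$ lies on no quadric, then only finitely many irreducible surfaces of $X$ are contained in a $\mathbb P^3$.*

*Proof.* These surfaces have degree at most $d$, so they fall into finitely many algebraic equivalence classes. Since $H^1(\mathcal O_X)=0$, these are linear equivalence classes. If there were infinitely many surfaces, two of them would satisfy $D'=D+\operatorname{div}(f)$ with $f$ non-constant.

Let $x_0,x_1$ be independent linear forms vanishing on $D$. Then $fx_0$ and $fx_1$ are regular sections of $\mathcal O_X(1)$, hence linear forms $y_0,y_1$. The quadratic form $x_0y_1-x_1y_0$ vanishes on $X$, so it is the zero polynomial. Thus $x_0$ divides $y_0$ and $f$ is constant, a contradiction. $\square$

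**Theorem 1.3.** *$X$ has a covering family with $V\neq\mathbb P^5$ if and only if $X$ lies on a quadric.*

*Proof.* Suppose that $V\neq\mathbb P^5$ and that $X$ lies on no quadric. Remove from $\mathcal F$ the curves lying on the surfaces of Lemma 1.2. Now no plane of the family lies in $X$, so $V$ is a hypersurface, of degree at least $3$. Moreover,

$(*)$ each $\mathbb P^3$ contains only finitely many curves of $\mathcal F$,

because any such curve is an irreducible component of $X\cap\mathbb P^3$.

Let $v\in V$ be general. Since $\dim\mathcal F+2>\dim V$, the point $v$ lies on the planes of an irreducible one-parameter subfamily of $\mathcal F$. By $(*)$, these planes sweep out an irreducible threefold $Z_v\subset V$ which is not a $\mathbb P^3$.

Write an affine equation of $V$ centred at $v$ as a sum of forms $g_1+g_2+\cdots$. As $V$ is not a hyperplane and $v$ is general, the second fundamental form $g_2|_{\{g_1=0\}}$ is non-zero. The quadric threefold $\{g_1=g_2=0\}$ contains every line of $V$ through $v$, hence it contains $Z_v$. Since $Z_v$ is not linear, this quadric is integral and equal to $Z_v$. A general $\mathbb P^3$ through $v$ therefore contains two distinct lines of $V$ through $v$.

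So the section of $V$ by a general $\mathbb P^3$ is an irreducible surface of degree at least $3$ with two lines through its general point. This contradicts the classical fact that planes and quadrics are the only doubly ruled surfaces.

Conversely, let $X$ lie on a quadric $Q$, necessarily irreducible. If $Q$ has rank at most $4$, it is swept out by a pencil of $\mathbb P^3$'s. Hence $X$ is covered by a one-parameter family of irreducible surfaces, each lying in one of these spaces. Take their general plane sections or, if they are planes, their smooth conics. This is a covering family with $V\subseteq Q$.

If $Q$ has rank $5$ or $6$, then by Klein's theorem ([rH], Ex. II.6.5) $X$ is the complete intersection of $Q$ and a hypersurface of degree $\delta\geqslant2$. Being smooth, $X$ misses $\operatorname{Sing}Q$. Let $\Pi$ vary in an irreducible component of the variety of planes of $Q$; such a component has dimension $3$. The pairs $(x,\Pi)$ with $x\in X\cap\Pi$ form a $\mathbb P^1$-bundle over $X$. By generic smoothness, the general $\Pi$ cuts $X$ in a smooth curve of degree $\delta$. These curves form a covering family with $V\subseteq Q$. $\square$

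We call $X$ a *Bordiga scroll*, respectively a *Palatini scroll*, if its ideal has a resolution
$$0\to\mathcal O^3\to\mathcal O(1)^4\to\mathcal I_X(4)\to0,\tag{B}$$
respectively
$$0\to\mathcal O^4\to\Omega_{\mathbb P^5}(2)\to\mathcal I_X(4)\to0.\tag{P}$$
These are the usual threefolds of degrees $6$ and $7$ (see [gO]). Their rulings are recalled in Lemma 4.2.

**Theorem 1.4.**

*(i) If $X$ has a covering family and lies on no quadric, then $\delta\leqslant3$ and $X$ is a Bordiga or a Palatini scroll.*

*(ii) Every Bordiga or Palatini scroll lies on no quadric, is covered by a $3$-dimensional family of smooth plane cubics, and contains a $3$-dimensional family of smooth conics.*

*Plan of the proof.* In (i) we have $V=\mathbb P^5$ by Theorem 1.3. Proposition 2.2 then gives $\delta\leqslant3$ and $p_g(S)=0$. Proposition 3.2 gives $\pi=d-3$ and $d\leqslant7$, and Proposition 4.1 produces (B) or (P). Part (ii) is proved in Section 5.

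## 2.- The normal bundle of a general curve of the family.

In this section $\mathcal F$ is a covering family with $V=\mathbb P^5$. Let $C\in\mathcal F$ be general and let $\Pi$ be its plane. The curve $C$ may be singular, but it is a local complete intersection. So its normal sheaf $N=N_{C/X}$ is locally free of rank $2$, and
$$\mathcal O_C(K)\otimes\det N\simeq\omega_C\simeq\mathcal O_C(\delta-3).\tag{1}$$

A tangent vector to $\mathcal F$ at $C$ gives a section of $N$ and a section of $N_{\Pi/\mathbb P^5}\simeq\mathcal O_\Pi(1)^3$. The curves cover $X$ and their planes cover $\mathbb P^5$. By generic smoothness, these sections therefore span $N$ at a general point of $C$, and $N_{\Pi/\mathbb P^5}$ at a general point of $\Pi$. Three general tangent vectors already have both properties. They define generically surjective maps
$$\alpha=(s_1,s_2,s_3):\mathcal O_C^3\to N,\qquad\Phi:\mathcal O_\Pi^3\to\mathcal O_\Pi(1)^3 .$$
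Thus $\Phi$, the *focal matrix*, is a $3\times3$ matrix of linear forms on $\Pi$ with $\det\Phi\neq0$.

Since each curve of the family lies in its own plane, $\Phi|_C$ is the composition of $\alpha$ with the natural map $N\to N_{\Pi/\mathbb P^5}|_C$. In particular $\Phi$ has rank at most $2$ along $C$, so the cubic form $\det\Phi$ vanishes on $C$.

**Lemma 2.1.** *One has*

*(i) $\operatorname{Hom}(\det N,\mathcal O_C(\delta-2))=0$;*

*(ii) $\operatorname{Hom}(N,\mathcal O_C(\delta-3))=0$.*

*Proof.* For $k<\delta$ the restriction $H^0(\mathcal O_\Pi(k))\to H^0(\mathcal O_C(k))$ is bijective, and we identify the two spaces.

(i) Given $\sigma:\det N\to\mathcal O_C(\delta-2)$, consider the column of forms of degree $\delta-2$
$$w=\big(\sigma(s_2\wedge s_3),\ \sigma(s_3\wedge s_1),\ \sigma(s_1\wedge s_2)\big)^t .$$
As $N$ has rank $2$, Cramer's rule gives $\alpha w=0$. So $\Phi w$ vanishes on $C$. Its entries have degree $\delta-1$, hence $\Phi w=0$ on $\Pi$, and $w=0$. The $s_i$ span $N$ generically, so $\sigma=0$.

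(ii) Let $\Phi^{\rm adj}$ be the adjugate matrix, whose entries are quadratic forms. We claim that $\alpha\,\Phi^{\rm adj}=0$ on $C$. It is enough to check this at the generic point of $C$. If $\Phi$ has rank at most $1$ there, then $\Phi^{\rm adj}$ vanishes there. If it has rank $2$, then $\ker\Phi=\ker\alpha$, and the columns of $\Phi^{\rm adj}$ lie in this kernel.

Given $\lambda:N\to\mathcal O_C(\delta-3)$, the composition $\ell=\lambda\alpha$ is a row of forms of degree $\delta-3$. By the claim, $\ell\,\Phi^{\rm adj}$ vanishes on $C$. Its entries have degree $\delta-1$, hence $\ell\,\Phi^{\rm adj}=0$ on $\Pi$. So $\ell=0$, and $\lambda=0$. $\square$

**Proposition 2.2.** *If $X$ has a covering family with $V=\mathbb P^5$, then $\delta\leqslant3$ and $p_g(S)=0$.*

*Proof.* The curve $C$ lies on the cubic $\det\Phi=0$, so $\delta\leqslant3$. By (1) and the isomorphism $N\simeq N^*\otimes\det N$, Lemma 2.1 says that
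$$H^0(\mathcal O_C(K+H))=0,\qquad H^0(N\otimes\mathcal O_C(K))=0 .$$
Since the general curves of $\mathcal F$ have dense union, the first equality gives $H^0(\mathcal O_X(K+H))=0$.

Suppose that $\Omega_X^2\simeq T_X\otimes\mathcal O_X(K)$ has a non-zero section. Away from its zeros, it defines a field of tangent lines on $X$. By the second equality, the general $C\in\mathcal F$ is tangent to this field. Only one integral curve of the field passes through a general point $x\in X$. But $\dim\mathcal F\geqslant3$, so infinitely many general curves of $\mathcal F$ pass through $x$ and are smooth there. This contradiction shows that $h^2(\mathcal O_X)=h^0(\Omega^2_X)=0$.

In the exact sequence
$$H^2(\mathcal O_X)\to H^2(\mathcal O_S)\to H^3(\mathcal O_X(-1))$$
the last term is dual to $H^0(\mathcal O_X(K+H))$. Both outer terms vanish, so $p_g(S)=0$. $\square$

## 3.- The proof that $X$ has degree at most $7$.

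The curves play no further part in the classification. In this section we assume only that $p_g(S)=0$.

**Lemma 3.1.** *One has*
$$\chi(\mathcal O_X)=\chi(\mathcal O_S)=1,\qquad h^0(M)=\pi,\qquad\chi(M+H)=3\pi+d-1 .$$
*If $\pi\geqslant1$, then $M$ is globally generated.*

*Proof.* By the Lefschetz theorem, $h^1(\mathcal O_S)=h^1(\mathcal O_X)=0$ and $h^2(\mathcal O_X)\leqslant p_g(S)=0$. A non-zero section of $K+H$ would restrict to a non-zero section of $K_S$. Hence $h^0(K+H)=0$, and also $h^0(K)=0$. This gives $\chi(\mathcal O_X)=\chi(\mathcal O_S)=1$.

Kodaira vanishing gives $h^1(K+H)=0$, and we have $h^0(K_S)=h^1(K_S)=0$. So the restriction maps
$$H^0(X,M)\to H^0(S,K_S+H)\to H^0(\Gamma,K_\Gamma)$$
are bijective, and $h^0(M)=\pi$. This holds for all smooth linear sections $\Gamma\subset S\subset X$, and by Bertini's theorem such sections pass through any given point of $X$. If $\pi\geqslant1$, then $K_\Gamma$ is globally generated, hence so is $M$. Finally, using Kodaira vanishing again,
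$$\chi(M+H)=\chi(M)+\chi(K_S+H)+\chi(K_\Gamma+H)=\pi+\pi+(\pi-1+d).\qquad\square$$

**Proposition 3.2.** *If $p_g(S)=0$, then $\pi=d-3$ and $d\leqslant7$.*

*Proof.* If $d=3$, then $\Gamma$ is a twisted cubic and $\pi=0$. Assume $d\geqslant4$. Put $m_i=M^iH^{3-i}$, so that $m_1=2\pi-2$. Write $c_i=c_i(X)$, and let $e$ denote the topological Euler characteristic.

*Step 1. The invariants of $X$.* The normal bundle of $X$ in $\mathbb P^5$ has first Chern class $6H-c_1$. By the self-intersection formula, its second Chern class is $dH^2$. From $c(T_X)\,c(N_{X/\mathbb P^5})=(1+H)^6$ we obtain
$$c_1=2H-M,\qquad c_2=M^2+2MH+(7-d)H^2,\qquad c_3=20H^3-c_2(6H-c_1)-d\,c_1H^2 .$$
On $S$ we have $K_S^2=m_2-2m_1+d$ and $e(S)=c_2H+m_1-d$. By Lemma 3.1, Noether's formula and the Riemann–Roch formula for $\mathcal O_X$ read
$$12=K_S^2+e(S)=2m_2+m_1+7d-d^2,$$
$$24=c_1c_2=(d-3)m_1-m_3+14d-2d^2 .$$
Therefore
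$$m_2=\tfrac12(d-3)(d-4)-(\pi-1),\qquad m_3=2(d-3)(\pi-d+3).\tag{2}$$
Substituting, we find $c_2H=\frac12(7d-d^2)+3\pi+3$, and then
$$2e(S)=5d-d^2+10\pi+2,\qquad e(X)=c_3=d^2-3d+6+(2d-18)\pi.\tag{3}$$

*Step 2. The Lefschetz inequality.* The Betti numbers satisfy $b_1(X)=b_1(S)=0$ and $b_2(X)\leqslant b_2(S)$. Hence
$$e(X)=2+2b_2(X)-b_3(X)\leqslant2+2b_2(S)=2e(S)-2 .$$
By (3), this is
$$(d-1)(d-3)\leqslant(14-d)\,\pi.\tag{4}$$
In particular $d<14$ and $\pi\geqslant1$. So $M$ is globally generated, and $m_2,m_3\geqslant0$. By (2), $\pi\geqslant d-3$.

*Step 3. The Hodge inequality.* Suppose $\pi\geqslant d-2$. Then $m_1$ and $m_3$ are both at least $2(d-3)$. A general member of $|M|$ is a smooth connected surface, and the Hodge index theorem on it gives $m_2^2\geqslant m_1m_3$. So $m_2\geqslant2(d-3)$, and (2) yields
$$d-3\leqslant\pi-1\leqslant\tfrac12(d-3)(d-8).$$
It follows that $d\geqslant10$ and $\pi\leqslant\frac12(d-3)(d-7)$. Now (4) gives
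$$18\leqslant2(d-1)\leqslant(14-d)(d-7)\leqslant12,$$
which is absurd.

Hence $\pi=d-3$. Inequality (4) becomes $d-1\leqslant14-d$, so $d\leqslant7$. $\square$

## 4.- The ideal of $X$.

**Proposition 4.1.** *If $p_g(S)=0$ and $X$ lies on no quadric, then $X$ is a Bordiga or a Palatini scroll.*

*Proof.* By Theorem 1.1 and Proposition 3.2,
$$21\leqslant h^0(\mathcal O_X(2))\leqslant h^0(\mathcal O_X(1))+h^0(\mathcal O_S(1))+h^0(\mathcal O_\Gamma(2))=6+5+(d+4).$$
So $(d,\pi)$ is $(6,3)$ or $(7,4)$.

We use Serre's construction. On $\mathbb P^5$ we have $\mathcal Ext^1(\mathcal I_X(4),\mathcal O)\simeq\omega_X(2)=\mathcal O_X(M)$. Since $H^1(\mathcal O(-4))=H^2(\mathcal O(-4))=0$, it follows that $\operatorname{Ext}^1(\mathcal I_X(4),\mathcal O)\simeq H^0(M)$. A basis of this space defines an extension
$$0\to\mathcal O^\pi\to E\to\mathcal I_X(4)\to0\tag{5}$$
with $\operatorname{Ext}^1(E,\mathcal O)=0$. The sheaf $E$ has local projective dimension at most $1$, and $\mathcal Ext^1(E,\mathcal O)=0$ because $M$ is globally generated. So $E$ is a vector bundle, of rank $\pi+1$ and with $c_1(E)=4$. Put $G=E^*(1)$. Dualizing (5) gives
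$$0\to\mathcal O(-3)\to G\to\mathcal O(1)^\pi\to\mathcal O_X(M+H)\to0.\tag{6}$$

We claim that $H^i(G(-i))=0$ for all $i\geqslant1$. For $i=1$ this group is $\operatorname{Ext}^1(E,\mathcal O)=0$. For $i=2,3,4,5$ it is dual to $H^{5-i}(E(i-7))$, which by (5) injects into $H^{5-i}(\mathcal I_X(i-3))$. These four groups are
$$H^2(\mathcal O_X(-1)),\qquad H^1(\mathcal O_X),\qquad H^1(\mathcal I_X(1)),\qquad H^0(\mathcal I_X(2)).$$
They vanish by the theorems of Kodaira, Barth and Zak, and by hypothesis.

Thus $G$ is $0$-regular, so it is globally generated and has no higher cohomology ([dM], Lecture 14). By (6) and Lemma 3.1,
$$h^0(G)=6\pi-(3\pi+d-1)=2\pi-2 .$$
If $\pi=3$, then $G$ has rank $4$ and is generated by four sections. So $G$ is trivial, and (5) is (B).

If $\pi=4$, then $G$ has rank $5$ and $c_1(G)=1$, so the kernel of the surjection $\mathcal O^6\to G$ is $\mathcal O(-1)$. Its inclusion is given by six linear forms with no common zero, so we have the Euler sequence. Hence $G\simeq T_{\mathbb P^5}(-1)$, and (5) is (P). $\square$

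This completes the proof of Theorem 1.4 (i).

We now check that every smooth $X$ with one of these resolutions has the classical ruling. Let $U$ be the given space of sections of the middle term, of dimension $3$ or $4$. Dualizing the resolution presents $\mathcal O_X(M)$ as a quotient of $U^*\otimes\mathcal O$. This identifies $X$ with the subscheme $\{(x,u):u(x)=0\}$ of $\mathbb P^5\times\mathbb P(U)$. Let $\varphi:X\to\mathbb P(U)$ be the projection, so that $\varphi^*\mathcal O(1)=\mathcal O_X(M)$.

In case (B) the equations are $A(x)u=0$, where $A$ is a $4\times3$ matrix of linear forms. In case (P), $U$ is a space of skew forms on $\mathbb C^6$, and the equations are $u(x,\cdot)=0$.

**Lemma 4.2.** *The map $\varphi$ is a $\mathbb P^1$-bundle whose fibres are lines. Its base is $\mathbb P^2$ in case (B), and the smooth cubic surface $Y=\{\operatorname{Pf}(u)=0\}$ in case (P).*

*Proof.* (B) Suppose that for some $u_0$ the four linear forms $A(x)u_0$ satisfy a non-trivial relation $\lambda A(x)u_0\equiv0$. Then $\varphi^{-1}(u_0)$ contains a plane. The condition $\lambda A(x)=0$ amounts to at most two linear equations, so it has a solution $x_0$ in that plane. The differential of $\lambda A(x)u$ vanishes at $(x_0,u_0)$. This is impossible, since the four equations define a smooth subscheme of codimension $4$.

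(P) No form of $U$ has rank $2$, since $X$ contains no $\mathbb P^3$. So, near any point of $Y$, the form $u$ splits into a non-degenerate block of size $4$ and a block of size $2$ whose entry is a local equation of $Y$. Hence $X$ is a $\mathbb P^1$-bundle over the scheme $Y$, which must be a smooth surface. $\square$

## 5.- Conics and plane cubics on the two scrolls.

Here we prove Theorem 1.4 (ii). Both (B) and (P) give $H^0(\mathcal I_X(2))=0$, so it remains to construct the curves.

*Cubics on the Bordiga scroll.* By (B), the blow-up of $\mathbb P^5$ along $X$ is
$$\{(x,\lambda)\in\mathbb P^5\times\mathbb P^3:\lambda A(x)=0\}.$$
Its fibre over a general $\lambda$ is a plane $\Pi_\lambda$. On this plane the rows of $A$ satisfy a constant linear relation, so the maximal minors of $A$ are scalar multiples of one cubic form. The cubic $X\cap\Pi_\lambda$ is the fibre over $\lambda$ of the exceptional divisor, which is smooth and irreducible. So the general cubic is smooth, and these cubics cover $X$. They depend on three parameters, because their planes fill $\mathbb P^5$.

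*Conics on the Bordiga scroll.* By Lemma 4.2, $X=\mathbb P(\mathcal W)$ for a rank $2$ bundle $\mathcal W$ on $\mathbb P^2$ with a resolution
$$0\to\mathcal O(-1)^4\to\mathcal O^6\to\mathcal W\to0 .$$
The bundle $\mathcal W(-2)$ has $c_1=0$ and no sections, so it is stable. By the Grauert–Mülich theorem ([OSS], Ch. II, §2), it is trivial on a general line $L$. Thus $\varphi^{-1}(L)=\mathbb P(\mathcal O_L(2)^2)$ is swept out by a pencil of smooth conics, each mapping onto $L$. As $L$ varies we obtain $\infty^3$ conics, which cover $X$.

*Cubics on the Palatini scroll.* Let $U'\subset U$ be a general subspace of dimension $3$, so that $Z=Y\cap\mathbb P(U')$ is a smooth cubic curve. Isotropy for one skew form is a condition of class $\sigma_{2,1}$ on the Grassmannian $\mathbb G(2,5)$, and $\sigma_{2,1}^3=2$. So some plane $\Pi$ is isotropic for all forms of $U'$. In a basis adapted to $\Pi$, these forms are
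$$u=\begin{pmatrix}0&B(u)\\-B(u)^t&*\end{pmatrix},\qquad\operatorname{Pf}(u)=\pm\det B(u).$$
Since $Z$ is smooth, $B(u)$ has rank exactly $2$ for every $u\in Z$. Hence $u\mapsto\Pi\cap\varphi^{-1}(u)$ is a section of $\varphi$ over $Z$. Its image is a smooth plane curve of genus one, that is, a cubic. Different subspaces $U'$ give different curves, so we obtain a $3$-dimensional family.

To see that these curves cover $X$, note first that $X$ contains no plane. Indeed, $\varphi$ would map such a plane finitely onto $Y$, and two skew lines of $Y$ would pull back to disjoint plane curves.

For $x\in X$ put $\Pi_x=\{y:u(x,y)=0\text{ for all }u\in U\}$. This is a plane, because exactly one $u\in\mathbb P(U)$ has $x$ in its kernel. Each plane $\Pi$ above is of this kind. Indeed, a form of $U\setminus U'$ restricts to a skew form of odd size on $\Pi$, which has a point $x$ in its kernel. All the linear forms $u(x,\cdot)$ then vanish on $\Pi$, so $x\in X$ and $\Pi=\Pi_x$.

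For $y\in X$, we have $y\in\Pi_x$ if and only if $x\in X\cap\Pi_y$, and this set has dimension at most $1$. So at most $\infty^1$ of our $\infty^3$ cubics pass through any point, and their union is dense in $X$.

*Conics on the Palatini scroll.* Let $L$ be a line of $Y$. The Plücker coordinates of the line $\varphi^{-1}(u)$ are the coefficients of $u\wedge u\neq0$, which are quadratic in $u$. So $\varphi^{-1}(L)$ is a smooth quadric surface (compare [MP2], Lemma 4.3). Its general plane sections are $\infty^3$ smooth conics.

This completes the proof of Theorem 1.4. $\square$

*Remark 5.1.* For the conics on the Palatini scroll, "contains" cannot be replaced by "is covered by". A general member $C$ of a covering family of conics has globally generated normal bundle $N$, so $-K\cdot C=h^0(N)\geqslant3$ and $M\cdot C\leqslant1$. Then $\varphi(C)$ would be one of the $27$ lines of $Y$, and the conics would not cover $X$.
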